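# Optimal graphon estimation in cut distance: a short proof without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopp and Verzelen determined the minimax rate for estimating a $k$-step graphon in cut distance. We give a short, self-contained proof of their upper and lower bounds, for all numbers of steps and all sparsity levels. The upper bound comes from one Gaussian coupling and a second-moment calculation. The lower bound replaces the construction of a packing by a counting argument.

## 1. The theorem and its history

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The cut norm and cut distance are
$$\|U\|_\square=\sup_{S,T\subset[0,1]}\Big|\int_{S\times T}U\Big|,\qquad \delta_\square(U,W)=\inf_\tau\|U-W^\tau\|_\square .$$
Here $\tau$ ranges over measure-preserving bijections of $[0,1]$, and $W^\tau(x,y)=W(\tau x,\tau y)$. Let $\mathcal W_k$ be the set of *$k$-step* graphons $W(x,y)=Q_{\phi(x)\phi(y)}$, where $Q\in[0,1]^{k\times k}$ is symmetric and $\phi:[0,1]\to[k]$ is measurable.

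Fix $\rho\in(0,1]$ and draw $\xi_1,\dots,\xi_n$ independently and uniformly from $[0,1]$. Put $\Theta_{ij}=\rho W(\xi_i,\xi_j)$ for $i\ne j$, and $\Theta_{ii}=0$. We observe the adjacency matrix $A$ of a graph whose edges, given $\Theta$, appear independently with probabilities $\Theta_{ij}$. For an $n\times n$ matrix $B$, write $\widetilde B(x,y)=B_{\lceil nx\rceil,\lceil ny\rceil}$. Logarithms are natural.

**Theorem (Klopp–Verzelen [6]).** *Let $n,k\ge2$ and $0<\rho\le1$. Put*
$$m=\min(k,n),\qquad r=\sqrt{\frac{m}{n\log m}}.$$

**(a)** *For every $W\in\mathcal W_k$,*
$$\mathbb E\,\delta_\square(\widetilde\Theta,\rho W)\le13\rho r.$$

**(b)** *For every $W\in\mathcal W_k$,*
$$\mathbb E\,\delta_\square(\widetilde A,\rho W)\le\min\big\{13\rho r+6\sqrt{\rho/n},\ 2\rho\big\}.$$

**(c)** *There is an absolute constant $c_0>0$ such that every estimator $\widehat U=\widehat U(A)$ satisfies*
$$\sup_{W\in\mathcal W_k}\mathbb E\,\delta_\square(\widehat U,\rho W)\ge c_0\min\big\{\rho r+\sqrt{\rho/n},\ \rho\big\}.$$

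Parts (a) and (c) are Theorems 1 and 2 of [6], including the range $k>n$. Part (b) is the resulting risk bound, which shows that the raw adjacency matrix is minimax optimal.

### Previous proofs

The rate $1/\sqrt{\log n}$ for arbitrary graphons is the sampling lemma of Borgs, Chayes, Lovász, Sós and Vesztergombi [2]; see also [7, Lemma 10.16]. Matching equal classes as far as possible, as in Klopp, Tsybakov and Verzelen [5], gives (a) with $\sqrt{k/n}$ in place of $r$. The difficulty in both directions is the factor $\sqrt{\log k}$.

The only previous proof of the full theorem that I know is the one in [6].

- Its upper bound applies the Frieze–Kannan weak regularity lemma to two reweighted kernels and matches classes at two levels. It then adapts the cut-norm sampling argument of [1] and [7, Lemma 10.9], with separate conditional concentration estimates for a linear and a quadratic error term. The case $k>n$ is quoted from [7].
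- Its lower bound builds a random matrix that is rigid under relabellings and stochastic mixtures. It extracts a packing of weight vectors and proves pairwise separation by a three-case analysis of $\tau$.

### What is new

The contribution is the proof, which rests on two lemmas.

- **Lemma 1** bounds the cut distance between two weightings of the same matrix by an explicit formula. Taking its expectation proves (a) for all $k$ at once. This needs no regularity lemma, sampling lemma, concentration inequality or union bound.
- **Lemma 3** shows that each graphon in a test family has few close neighbours. It reduces an arbitrary relabelling to a choice of $O(\log k)$ columns and counts the choices. Any code of length $O(\log k)$ with linear distance suffices, so the rigidity property and the case analysis disappear.

Several ingredients are borrowed. Leaving the common mass of two weightings in place comes from [5, 6]. Maximal coupling and second-moment bounds for Gaussian-smoothed empirical measures are used, for other distances, by Goldfeld, Greenewald, Niles-Weed and Polyanskiy [3]. The shape of the test family and the use of Khintchine's inequality come from [6]. The comparison of $L^1$ and cut distances for $\{0,1\}$-valued step functions is in the spirit of Janson [4, Section 10]. Sections 4, 5.1 and 5.2 are standard arguments, included for completeness; the two-point example is the one in [5, 6].

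## 2. Cut distance through couplings

Fix a symmetric $Q\in[0,1]^{k\times k}$. For a probability vector $p$ on $[k]$, let $W_p$ be the step graphon with matrix $Q$ whose classes are consecutive intervals of lengths $p_a$. Any step graphon with the same matrix and class measures is at cut distance zero from $W_p$.

Given a coupling $\pi$ of $p$ and $q$, let $(X,X')$ and $(Y,Y')$ be independent pairs with law $\pi$. Define
$$\operatorname{cut}(\pi)=\max_{f,g:[k]^2\to[0,1]}\Big|\mathbb E\big[f(X,X')\,g(Y,Y')\,(Q_{XY}-Q_{X'Y'})\big]\Big|. \tag{1}$$
Then
$$\delta_\square(W_p,W_q)=\inf_\pi\operatorname{cut}(\pi). \tag{2}$$

Indeed, a bijection $\tau$ divides $[0,1]$ into cells according to the classes of $x$ and $\tau x$. The measures of these cells form a coupling, and every coupling arises by cutting and rearranging intervals. The functions $f$ and $g$ record what fraction of each cell lies in $S$ and in $T$.

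If $f$ and $g$ take values in $[-1,1]$, the expectation in (1) is at most $4\operatorname{cut}(\pi)$ in absolute value, by splitting each function into its positive and negative parts.

## 3. Proof of (a)

The idea is to view the rows of $Q$ as points in Euclidean space, add Gaussian noise, and match two rows when their noisy versions coincide. Each cut tests the noise in only one direction, so the dimension plays no role.

**Lemma 1.** *Let $p,q$ be probability vectors on $[k]$, let $d=p-q$, and let $t>0$. Put*
$$K_{ab}=\exp\Big(t\sum_{c}(p_c+q_c)\,Q_{ac}Q_{bc}\Big).$$
*Then*
$$\delta_\square(W_p,W_q)\le\frac{2\|d\|_1}{\sqrt t}+\sqrt{d^{\mathsf T}Kd}.$$

*Proof.* We use the convention $0/0=0$. Define
$$x_a=\big(\sqrt{t(p_c+q_c)}\,Q_{ac}\big)_{c\in[k]}\in\mathbb R^k.$$
Let $\varphi$ be the standard Gaussian density on $\mathbb R^k$, and put $\varphi_a(z)=\varphi(z-x_a)$. Completing the square gives
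$$\int\frac{\varphi_a\varphi_b}{\varphi}=e^{\langle x_a,x_b\rangle}=K_{ab}.$$

**The coupling.** Let $d^+,d^-$ be the positive and negative parts of $d$, and set
$$F_\pm=\sum_a d_a^\pm\varphi_a,\qquad \gamma_{ab}=\frac{d_a^+\varphi_a\cdot d_b^-\varphi_b}{\max(F_+,F_-)}.$$
Pointwise on $\mathbb R^k$,
$$\sum_b\gamma_{ab}\le d_a^+\varphi_a,\qquad \sum_a\gamma_{ab}\le d_b^-\varphi_b,\qquad \sum_{a,b}\gamma_{ab}=\min(F_+,F_-). \tag{3}$$

Build a coupling $\pi$ of $p$ and $q$ in three stages:

1. Put mass $\min(p_a,q_a)$ on each pair $(a,a)$.
2. Add mass $\int\gamma_{ab}$ to each pair $(a,b)$. By (3), neither marginal is exceeded.
3. Couple the remaining mass arbitrarily.

Since $\int F_+=\int F_-$, the mass in stage 3 is
$$\kappa=\int\big(F_+-\min(F_+,F_-)\big)=\tfrac12\int|F_+-F_-|.$$
By Cauchy–Schwarz,
$$(2\kappa)^2\le\int\frac{(F_+-F_-)^2}{\varphi}=d^{\mathsf T}Kd. \tag{4}$$

**One direction.** Suppose that $0\le w_c\le p_c+q_c$ for all $c$, and that $\sum_cw_c\le1$. We claim that
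$$\mathbb E\,\big|(Qw)_X-(Qw)_{X'}\big|\le\frac{\|d\|_1}{\sqrt t}+\kappa. \tag{5}$$

Stage 1 contributes nothing. Stage 3 contributes at most $\kappa$, because $Qw$ has entries in $[0,1]$.

For stage 2, write $(Qw)_a=\langle x_a,y\rangle$ with $y_c=w_c/\sqrt{t(p_c+q_c)}$, and note that $\|y\|_2^2\le1/t$. Split $x_a-x_b=(x_a-z)+(z-x_b)$ and apply (3):
$$\sum_{a,b}\int\gamma_{ab}(z)\,|\langle x_a-x_b,y\rangle|\,dz\le\sum_a|d_a|\int\varphi_a(z)\,|\langle z-x_a,y\rangle|\,dz\le\|d\|_1\|y\|_2.$$
The last step holds because, under $\varphi_a$, the variable $\langle z-x_a,y\rangle$ is a centred Gaussian of variance $\|y\|_2^2$. This proves (5).

**Cuts.** Fix $f,g$ in (1), and write
$$Q_{XY}-Q_{X'Y'}=(Q_{XY}-Q_{X'Y})+(Q_{X'Y}-Q_{X'Y'}).$$
The first difference contributes
$$\mathbb E\big[f(X,X')\big((Qw)_X-(Qw)_{X'}\big)\big],\qquad w_c=\mathbb E\big[g(Y,Y')\mathbf 1_{Y=c}\big]\le p_c.$$
By the symmetry of $Q$, the second contributes
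$$\mathbb E\big[g(Y,Y')\big((Qw')_Y-(Qw')_{Y'}\big)\big],\qquad w'_c=\mathbb E\big[f(X,X')\mathbf 1_{X'=c}\big]\le q_c.$$
Inequality (5) applies to both, so $\operatorname{cut}(\pi)\le2\|d\|_1/\sqrt t+2\kappa$. Now use (2) and (4). ∎

**Taking expectations.** Let $W\in\mathcal W_k$ have class measures $p$. Let $q$ be the empirical distribution of the sampled classes $Z_i=\phi(\xi_i)$. Then
$$d=p-q=\frac1n\sum_{i=1}^nD_i,\qquad D_i=p-e_{Z_i},$$
where $e_a$ is the $a$th basis vector. The $D_i$ are independent and centred, and $\|D_i\|_1\le2$.

We have $\mathbb E\|d\|_1\le\sum_a\sqrt{p_a/n}\le\sqrt{k/n}$, and also $\|d\|_1\le2$. Hence
$$\mathbb E\|d\|_1\le2\sqrt{m/n}.$$

The entries of $K$ are at most $e^{2t}$, so $D_i^{\mathsf T}KD_i\le4e^{2t}$. For the cross terms, define $K^{(i)}$ like $K$, with $q$ replaced by $q-e_{Z_i}/n$. This matrix does not depend on $Z_i$, and its entries differ from those of $K$ by at most $te^{2t}/n$. Thus, for $i\ne j$,
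$$\mathbb E\,D_i^{\mathsf T}KD_j=\mathbb E\,D_i^{\mathsf T}(K-K^{(i)})D_j\le\frac{4te^{2t}}n.$$
Summing over $i$ and $j$ gives
$$\mathbb E\,d^{\mathsf T}Kd\le\frac{4(1+t)e^{2t}}n\le\frac{4e^{3t}}n.$$

Take $t=\frac16\log m$. By Lemma 1, Jensen's inequality and $\log m\le\sqrt m$,
$$\mathbb E\,\delta_\square(W_p,W_q)\le4\sqrt6\,r+\frac{2m^{1/4}}{\sqrt n}\le12r.$$

Finally, $\widetilde\Theta$ agrees with a rearrangement of $\rho W_q$ outside the $n$ diagonal squares. Those squares cost at most $\rho/n\le\rho r$. This proves (a). ∎

## 4. Proof of (b)

First,
$$\mathbb E\,\delta_\square(\widetilde A,\rho W)\le\mathbb E\|\widetilde A\|_1+\rho\le2\rho.$$
This settles the case $\rho<1/n$, since then $\rho\le\sqrt{\rho/n}$.

Suppose $\rho\ge1/n$. Put $\lambda=1/(2\sqrt{n\rho})\le1/2$ and condition on $\Theta$. The quantity $n^2\|\widetilde A-\widetilde\Theta\|_\square$ is the maximum of $2\cdot4^n$ sums, one for each sign and each pair $S,T\subset[n]$. Each sum has the form $\sum_{i<j}b_{ij}(A_{ij}-\Theta_{ij})$ with $|b_{ij}|\le2$.

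For $|x|\le1$,
$$\mathbb E\,e^{x(A_{ij}-\Theta_{ij})}\le e^{\Theta_{ij}(e^x-1-x)}\le e^{\rho x^2}.$$
Apply Jensen's inequality and bound the maximum of the exponentials by their sum:
$$\exp\big(\lambda n^2\,\mathbb E\|\widetilde A-\widetilde\Theta\|_\square\big)\le2\cdot4^n\,e^{2\rho\lambda^2n^2}\le e^{3n}.$$
So $\mathbb E\|\widetilde A-\widetilde\Theta\|_\square\le6\sqrt{\rho/n}$. Part (a) and the triangle inequality finish the proof. ∎

## 5. Proof of (c)

### 5.1 A testing inequality

**Lemma 2.** *Let $(W^u)_{u\in I}$ be a finite family of graphons, and let $P_u$ be the law of $A$ under $W^u$. Assume that:*

- *the $P_u$ have densities $L_u$ with respect to some law $P_*$, and $\mathbb E_*L_u^2\le V$;*
- *for each $v\in I$, at most $\beta|I|$ indices $u$ satisfy $\delta_\square(W^u,W^v)<\eta$.*

*Then every estimator satisfies*
$$\max_u\mathbb E_u\,\delta_\square(\widehat U,\rho W^u)\ge\frac{\rho\eta}2\big(1-\sqrt{\beta V}\big).$$

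*Proof.* Let $S=\{u:\delta_\square(\widehat U,\rho W^u)<\rho\eta/2\}$. By the triangle inequality, $|S|\le\beta|I|$ always. Cauchy–Schwarz gives
$$\frac1{|I|}\sum_uP_u(u\in S)=\mathbb E_*\frac1{|I|}\sum_uL_u\mathbf 1_{u\in S}\le\sqrt{V\beta}.$$
So for some $u$, the loss is at least $\rho\eta/2$ with probability at least $1-\sqrt{\beta V}$. ∎

### 5.2 The term $\sqrt{\rho/n}$

Let $\theta^2=\min\{1,1/(2n\rho)\}$. Let $\chi$ equal $1$ on $[0,1/2]$ and $-1$ elsewhere. Take
$$W^0\equiv\tfrac12,\qquad W^1(x,y)=\tfrac12\big(1+\theta\chi(x)\chi(y)\big).$$
Since $W^0$ is invariant under relabelling, integrating over $[0,1/2]^2$ gives $\delta_\square(W^0,W^1)\ge\theta/8$.

With $P_*=P_0$, we have $L_0=1$ and
$$L_1=\mathbb E_\sigma\prod_{i<j}\Big(1+\theta\sigma_i\sigma_j\,\frac{A_{ij}-\rho/2}{1-\rho/2}\Big),$$
where the $\sigma_i$ are independent uniform signs. Put $\zeta=\theta^2\rho/(2-\rho)\le1/(2n)$, and let $G$ be a standard Gaussian. The coordinatewise product of two independent copies of $\sigma$ is again uniform, so
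$$\begin{aligned}
\mathbb E_*L_1^2&=\mathbb E_\sigma\prod_{i<j}(1+\zeta\sigma_i\sigma_j)\le\mathbb E_\sigma\,e^{\zeta(\sum_i\sigma_i)^2/2}\\
&=\mathbb E\cosh^n(\sqrt\zeta\,G)\le\mathbb E\,e^{n\zeta G^2/2}\le\sqrt2.
\end{aligned}$$

Apply Lemma 2 with $\eta=\theta/8$, $\beta=1/2$ and $V=\sqrt2$. For an absolute $c_1>0$,
$$\sup_{W\in\mathcal W_2}\mathbb E\,\delta_\square(\widehat U,\rho W)\ge c_1\min\{\rho,\sqrt{\rho/n}\}. \tag{6}$$

### 5.3 The term $\rho r$

Write $d_H$ for Hamming distance. We use two elementary facts.

- **Hamming balls.** A ball of radius $N/4$ occupies at most a fraction $e^{-N/8}$ of the $N$-dimensional binary cube. This is Hoeffding's bound for a fair binomial variable.
- **Khintchine's inequality.** For $y\in\mathbb R^M$ and independent uniform signs $\sigma_j$, the sum $H=\sum_j\sigma_jy_j$ satisfies
$$\mathbb E|H|\ge\|y\|_2/\sqrt3\ge\|y\|_1/\sqrt{3M}.$$
This follows from $\mathbb EH^4\le3\|y\|_2^4$ and Hölder's inequality $\mathbb EH^2\le(\mathbb E|H|)^{2/3}(\mathbb EH^4)^{1/3}$.

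**The family.** Put $M=\lceil8\log k\rceil$ and $\ell=\lfloor k/3\rfloor$. Fix an absolute constant $k_0$ such that, for all $k\ge k_0$,
$$M+2\ell\le k,\qquad k^Me^{-\ell/16}\le\tfrac14. \tag{7}$$
In this subsection assume $k_0\le k\le n$, and set
$$\varepsilon=\sqrt{\frac{\ell}{8n}}<1,\qquad \eta=\frac{\varepsilon}{2000\sqrt M}.$$

Choose a code $\mathcal C\subset\{0,1\}^M$ of $2\ell+1$ words, including $0$, with pairwise distances greater than $M/4$. The greedy choice works by the bound on Hamming balls, since $e^{M/8}\ge k\ge2\ell+1$.

There are $M$ *anchor* classes $j\in[M]$, and $2\ell$ further classes $(i,\pm)$ with $i\in[\ell]$. Give each class $a$ a word $s_a\in\mathcal C$: the anchors receive $0$, and the other classes receive distinct nonzero words. For each class $a$ and anchor $j$, put $Q_{aj}=Q_{ja}=s_a(j)$. All other entries of $Q$ are zero.

For $u\in\{-1,1\}^\ell$, define the weights
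$$p^u_j=\frac1{2M},\qquad p^u_{(i,\pm)}=\frac{1\pm\varepsilon u_i}{4\ell},$$
and let $W^u=W_{p^u}\in\mathcal W_k$.

**Lemma 3.** *For each $v$, the fraction of $u\in\{-1,1\}^\ell$ with $\delta_\square(W^u,W^v)<\eta$ is at most $k^Me^{-\ell/8}$.*

*Proof.* Fix $v$. For a tuple $c=(c_1,\dots,c_M)$ of classes and a class $b$, let $T_c(b)$ be a codeword nearest to $(Q_{bc_1},\dots,Q_{bc_M})$, with ties broken by a fixed rule. Let $\nu_c$ be the law of $T_c(X')$ when $X'\sim p^v$. There are at most $k^M$ such laws, and they do not depend on $u$.

Let $\mu_u$ be the law of $s_X$ when $X\sim p^u$. Writing $d_{\rm TV}$ for total variation distance, we claim that
$$\delta_\square(W^u,W^v)<\eta\quad\Longrightarrow\quad d_{\rm TV}(\mu_u,\nu_c)\le\varepsilon/16\ \text{ for some }c. \tag{8}$$

This implies the lemma. Indeed, $d_{\rm TV}(\mu_u,\mu_{u'})=\varepsilon\,d_H(u,u')/(2\ell)$. So two vectors that satisfy the conclusion of (8) with the same $c$ have $d_H(u,u')\le\ell/4$. Each $c$ therefore accounts for at most a fraction $e^{-\ell/8}$ of the cube.

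To prove (8), use (2) to choose a coupling $\pi$ of $p^u$ and $p^v$ with $\operatorname{cut}(\pi)<\eta$. In the notation of Section 2, put
$$\Delta=Q_{XY}-Q_{X'Y'},\qquad R_j=\mathbb E\big[\Delta\mathbf 1_{Y=j}\mid X,X'\big]\quad(j\in[M]).$$

For any signs $\sigma_1,\dots,\sigma_M$, take $f=\operatorname{sign}\sum_j\sigma_jR_j$ and $g=\sum_j\sigma_j\mathbf 1_{Y=j}$. The signed version of (1) gives $\mathbb E|\sum_j\sigma_jR_j|\le4\eta$. Averaging over the signs and applying Khintchine's inequality,
$$\sum_j\mathbb E|R_j|\le4\sqrt{3M}\,\eta\le7\sqrt M\,\eta.$$

On the event $Y=j$, we have $\Delta\ge0$ if $Q_{Xj}=1$, and $\Delta\le0$ if $Q_{Xj}=0$. So there is no cancellation in $R_j$, and
$$\mathbb E\big[\,|\Delta|\bigm|Y=j\big]=2M\,\mathbb E|R_j|.$$

Now draw each $c_j$ from the law of $Y'$ given $Y=j$, independently of $(X,X')$. Then
$$\mathbb E\sum_j|Q_{Xj}-Q_{X'c_j}|=2M\sum_j\mathbb E|R_j|\le14M^{3/2}\eta.$$
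Fix a value of $c$ for which the expectation over $(X,X')$ obeys the same bound.

The sum on the left is the Hamming distance from $s_X$ to $(Q_{X'c_j})_{j\in[M]}$. When it is at most $M/8$, the separation of the code forces $T_c(X')=s_X$. By Markov's inequality,
$$d_{\rm TV}(\mu_u,\nu_c)\le\mathbb P\big(T_c(X')\ne s_X\big)\le112\sqrt M\,\eta\le\varepsilon/16.$$
This proves (8). ∎

**The likelihood ratio.** Let $p^*$ be the weight vector obtained by setting $u=0$, and let $P_*$ be the corresponding law of $A$. The law of $A$ given the sampled classes $Z_1,\dots,Z_n$ does not depend on the weights. Hence
$$L_u=\mathbb E_*\Big[\prod_i\frac{p^u_{Z_i}}{p^*_{Z_i}}\Bigm|A\Big].$$
By Jensen's inequality,
$$\mathbb E_*L_u^2\le\Big(\sum_a\frac{(p_a^u)^2}{p_a^*}\Big)^n=\Big(1+\frac{\varepsilon^2}2\Big)^n\le e^{\ell/16}.$$

By Lemma 3 and (7), Lemma 2 applies with $\beta V\le1/4$. Thus, for $k_0\le k\le n$ and an absolute $c_2>0$,
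$$\sup_{W\in\mathcal W_k}\mathbb E\,\delta_\square(\widehat U,\rho W)\ge\frac{\rho\eta}4\ge c_2\,\rho\sqrt{\frac{k}{n\log k}}. \tag{9}$$

### 5.4 Conclusion

Let $n,k\ge2$ be arbitrary, and put $b=\min\{\rho,\sqrt{\rho/n}\}$. Since $\mathcal W_2\subset\mathcal W_m\subset\mathcal W_k$, inequality (6) shows that the worst-case risk over $\mathcal W_k$ is at least $c_1b$.

If $m\ge k_0$, then (9), applied with $m$ in place of $k$, shows that it is also at least $c_2\rho r$. If $m<k_0$, then $\rho r\le\sqrt{2k_0}\,\rho/\sqrt n\le\sqrt{2k_0}\,b$.

In both cases the risk is at least an absolute constant times
$$\rho r+b\ \ge\ \min\{\rho r+\sqrt{\rho/n},\ \rho\}.$$
This proves (c) and completes the proof of the theorem. ∎

**Remark.** Step graphons are dense in $L^1$ among graphons. Sampling $W$ and $W'$ at the same points gives $\mathbb E\|\widetilde\Theta-\widetilde\Theta'\|_1\le\rho\|W-W'\|_1$. So (a), and with it (b), holds for every graphon with $r=1/\sqrt{\log n}$. This gives a proof without regularity of the sampling lemma of [2], in its expectation form.
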